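# A short proof of the Chen–Kawahira estimate for the motion of Cantor Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kawahira proved that the Julia set of $z^2+c$ moves with speed $O(|c-\hat c|^{-1/2})$ as $c$ tends to a semi-hyperbolic parameter $\hat c$ along a parameter ray. We give a short proof of the full theorem. Beyond textbook facts it uses only Mañé's shrinking theorem, applied to the single map $z^2+\hat c$. The exponent $1/2$ comes from an elementary inequality for Blaschke products of degree two.

## 1. Introduction

Let $f_c(z)=z^2+c$, let $J_c$ be its Julia set, and let $\mathbb M$ be the Mandelbrot set. For $c\notin\mathbb M$ the map $f_c$ is hyperbolic, so every point of $J_c$ has a local holomorphic continuation $z(c)\in J_c$ [MSS].

Fix a *semi-hyperbolic* parameter $\hat c\in\partial\mathbb M$. This means that the critical point $0$ lies in $J_{\hat c}$ and is not recurrent. Let $\mathcal R$ be the union of the parameter rays that land at $\hat c$.

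**Theorem.** *There are constants $\kappa,K>0$ and $\mu>1$, depending only on $\hat c$, such that for all $c\in\mathcal R$ sufficiently close to $\hat c$ and all $z=z(c)\in J_c$,*

$$|(f_c^n)'(z)|\ \ge\ \kappa\,\mu^n\sqrt{|c-\hat c|}\qquad(n\ge0),\tag{1}$$

$$\left|\frac{dz(c)}{dc}\right|\ \le\ \frac{K}{\sqrt{|c-\hat c|}}.\tag{2}$$

**Previous results.** Inequality (2) is the Main Theorem of Chen and Kawahira [CK1], and theirs is the only proof of the general case that I know. They cut each orbit into "Z-cycles", cut these into "S-cycles", and estimate the pieces by a case analysis using two hyperbolic metrics. They also invoke local connectivity of $J_{\hat c}$, Douady's theorem on non-recurrent angles, the holomorphic motion of the critical $\omega$-limit set, and a transversality theorem.

Simpler arguments are known at $\hat c=-2$. Chen and Kawahira [CK2] treat that case with an explicit singular metric, and Dobbs, Graczyk and Mihalache [DGM, §2] give elementary speed estimates near $-2$. For general $\hat c$ there are two related results. Rivera-Letelier [RL] showed that the Hausdorff distance between $J_c$ and $J_{\hat c}$ is $O(|c-\hat c|^{1/2})$. Geyer [Ge] showed that the unperturbed map $f_{\hat c}$ expands a metric with square-root singularities.

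**What is new.** The contribution is the proof, which also gives the termwise bound (1). It needs no decomposition of Julia orbits and no auxiliary metric. Of the four tools just listed, three are avoided, and transversality is proved in a few lines. No statement of [CK1] is assumed.

Write $c_k=f_c^k(c)$ and $P_c=\{c_k:k\ge0\}$. The proof has three steps.

1. Mañé's theorem survives perturbation, so the ends of dynamic rays are uniformly small. Hence $P_c$ stays away from $0$ (§3).
2. Small disks therefore pull back with degree at most two. The Schwarz lemma then gives (1) with $\operatorname{dist}(P_c,J_c)$ in place of $|c-\hat c|$ (§4).
3. A linear recursion for $c_k-\hat c_k$ shows that $\operatorname{dist}(P_c,J_c)$ is at least a constant times $|c-\hat c|$ (§5).

The idea of deriving exponential shrinking from bounded degree comes from Carleson, Jones and Yoccoz [CJY]. The proof of Lemma 4 is Levin's argument [Le]. Lemma 5 is a version of Lemma T of [CK1], proved differently, and the series in §6 is the one used in [CK1].

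## 2. Background

A hat denotes an object attached to $\hat c$, as in $\hat f$, $\hat J$, $\hat c_k$. "Near $\hat c$" means in a neighbourhood depending only on $\hat c$ and on constants already chosen.

We always assume $|c|\le3$, and we put $X=\{|z|\le5\}$. Then $f_c^{-1}(X)\subset D(0,3)\subset X$, where $D(y,r)$ denotes an open disk. Also $|\hat c_k|\le2$ for all $k$.

**Böttcher coordinates** [DH1]. The Green function $G_c(z)=\lim 2^{-n}\log^+|f_c^n(z)|$ is continuous in $(c,z)$ and vanishes exactly on the filled Julia set. Since $G_c(z)\ge\log(2|z|/3)$ for $|z|\ge3$, we have $\{G_c\le1\}\subset X$.

For $t\in\mathbb R/\mathbb Z$ and $g>G_c(0)$, let $\gamma_c(t,g)$ be the point with Böttcher coordinate $e^{g+2\pi it}$. It is continuous in $(c,t,g)$, and

$$G_c(\gamma_c(t,g))=g,\qquad f_c(\gamma_c(t,g))=\gamma_c(2t,2g).$$

A parameter $c\notin\mathbb M$ lies on the parameter ray of angle $\theta$ exactly when $c=\gamma_c(\theta,G_c(c))$.

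**Mañé's theorem** [Ma, ST]. *Let $x$ be a point of the Julia set of a rational map $f$. Suppose $x$ is neither a parabolic periodic point nor in the $\omega$-limit set of a recurrent critical point. Then for every $\rho>0$ there is a neighbourhood $U$ of $x$ such that all components of $f^{-n}(U)$, $n\ge0$, have spherical diameter less than $\rho$, and their largest diameter tends to $0$ as $n\to\infty$.*

Since $0\in\hat J$, the map $\hat f$ has no attracting or parabolic cycle in $\mathbb C$. The theorem thus applies at every point of $\hat J$, which also excludes Siegel disks. By Sullivan's theorem, $\mathbb C\setminus\hat J$ is the basin of infinity, so it is connected and dense.

The conclusion of the theorem holds at points $x\in\mathbb C\setminus\hat J$ too. Indeed, on a small disk about $x$ the inverse branches of the iterates are defined and uniformly bounded. Their limits as $n\to\infty$ take values in $\hat J$, so they are constant.

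From now on diameters are Euclidean. Compactness of $X$ gives the form of the theorem that we use.

> **(M)** For every $\rho>0$ there is $r>0$ such that all components of $\hat f^{-n}(D(y,2r))$, with $y\in X$ and $n\ge0$, have diameter less than $\rho$. These diameters tend to $0$ as $n\to\infty$, uniformly in $y$.

## 3. The critical orbit along a parameter ray

Given $r$ and $c$, a *pullback of order $n$* is a component of $f_c^{-n}(D(y,r))$ with $y\in X$. It is simply connected, by the maximum principle. If $n\ge1$, then $f_c$ maps it properly onto a pullback of order $n-1$. The degree is two if the pullback contains $0$, and one otherwise.

**Lemma 1.** *Let $\rho,r$ be as in (M), and let $0<s<r$. There is $N\ge1$ such that, for all $c$ near $\hat c$, every pullback has diameter less than $\rho$, and every pullback of order at least $N$ has diameter at most $s$.*

*Proof.* Choose $N$ so that the diameters in (M) are at most $s$ for $n\ge N$. For $c$ near $\hat c$, continuity gives

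$$f_c^{-n}(D(y,r))\subset\hat f^{-n}(D(y,2r))\qquad(y\in X,\ n<2N).$$

This proves the lemma for orders less than $2N$.

Let $W$ have order $n\ge2N$. Then $f_c^{n-N}(W)$ has order $N$, so its diameter is at most $s<r$. It contains a point $y'\in X$, and hence lies in $D(y',r)$. Thus $W$ lies in a pullback of order $n-N\ge N$, and induction on $n$ finishes the proof. ∎

The next lemma says that the critical orbit of $f_c$ follows that of $\hat f$ until it is a definite distance from the Julia set. It is the only place where rays are used.

**Lemma 2.** *For every $\sigma>0$ there is $\eta>0$ such that each $c\in\mathcal R$ near $\hat c$ has an integer $m=m(c)\ge0$ with*

$$|c_k-\hat c_k|\le\sigma\quad(k\le m),\qquad \operatorname{dist}(c_k,\,J_c\cup\{0\})\ge\eta\quad(k\ge m).$$

*Moreover $m(c)\to\infty$ as $c\to\hat c$.*

*Proof.* Take $r$ from (M) with $\rho=1$, put $s=\min(\sigma/6,\,r/3)$, and take $N$ from Lemma 1.

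Cut $[2^{-N},1]$ into finitely many closed intervals $I$ such that $\operatorname{diam}\hat\gamma(t,I)<r$ for all $t$. The map $\hat f^j$ sends $\hat\gamma(t,2^{-j}I)$ onto $\hat\gamma(2^jt,I)\subset X$. By (M), $\operatorname{diam}\hat\gamma(t,2^{-j}I)\to0$ as $j\to\infty$, uniformly in $t$. So we can fix $h=2^{-j}$ such that all the arcs $\hat\gamma(t,[2^{-N}h,h])$ have diameter at most $s/2$. By continuity, for $c$ near $\hat c$ we have $G_c(0)<2^{-N-1}h$ and

$$\operatorname{diam}\gamma_c(t,[2^{-N}h,h])\le s,\qquad|\gamma_c(t,h)-\hat\gamma(t,h)|\le s\qquad\text{for all }t.\tag{3}$$

We claim that

$$\operatorname{diam}\gamma_c(t,[g,h])\le2s\qquad\text{for all }t\text{ and all }g\in(G_c(0),h].\tag{4}$$

For $g\ge2^{-N}h$ this follows from (3). For smaller $g$, use induction on $\lfloor\log_2(h/g)\rfloor$. The map $f_c^N$ sends the arc $\gamma_c(t,[g,2^{-N}h])$ onto $\gamma_c(2^Nt,[2^Ng,h])\subset X$, whose diameter is at most $2s<r$ by induction. The first arc therefore lies in a pullback of order $N$ and has diameter at most $s$. Adding the arc in (3) proves (4).

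Now let $c$ be near $\hat c$ on a ray of angle $\theta$ that lands at $\hat c$. Then $c_k=\gamma_c(2^k\theta,2^kG_c(c))$, so (3) and (4) give

$$|c_k-\hat\gamma(2^k\theta,h)|\le3s\qquad\text{whenever }2^kG_c(c)\le h.$$

Fix $k$ and let the parameter tend to $\hat c$ along this ray. Since $G_c(c)\to0$, we obtain $|\hat c_k-\hat\gamma(2^k\theta,h)|\le3s$ for every $k$.

Let $m$ be the largest integer with $2^mG_c(c)\le h$. Then $m\to\infty$ as $c\to\hat c$, and $|c_k-\hat c_k|\le6s\le\sigma$ for $k\le m$. For $k\ge m$ we have $G_c(c_k)>h/2$, whereas $G_c\le h/4$ on $J_c\cup\{0\}\subset X$. Uniform continuity of $(c,z)\mapsto G_c(z)$ on compact sets provides $\eta$. ∎

**Choice of constants.** Non-recurrence gives $\inf_k|\hat c_k|>0$. Applying Lemma 2 with $\sigma$ equal to half this infimum, we find $\rho\in(0,1]$ such that

$$|c_k|\ge\rho\qquad\text{for all }k\ge0\text{ and all }c\in\mathcal R\cup\{\hat c\}\text{ near }\hat c.$$

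For the rest of the paper, fix this $\rho$, the corresponding $r$ from (M), and the $N$ given by Lemma 1 for $s=r/100$.

For these parameters, no pullback contains both $0$ and a point of $P_c$, because its diameter is less than $\rho$. Let $W$ be a pullback of order $n$. If one of the sets $W,f_c(W),\dots,f_c^n(W)$ meets $P_c\cup\{0\}$, then all later ones meet $P_c$ and so omit $0$. We conclude:

> **(D)** On a pullback $W$ of order $n$, the map $f_c^n$ has degree at most two. It is univalent if $W$ meets $P_c$.

## 4. Expansion from degree two

Put $\delta=\delta(c)=\min\{r,\operatorname{dist}(P_c,J_c)\}$.

**Lemma 3.** *For $c\in\mathcal R$ near $\hat c$, $z\in J_c$ and $n\ge0$,*

$$|(f_c^n)'(z)|\ \ge\ \rho^{-1}\,2^{\lfloor n/N\rfloor}\sqrt{r\delta}.$$

*Proof.* Let $z_n=f_c^n(z)$, and let $W_n$ be the component of $f_c^{-n}(D(z_n,r))$ containing $z$. Choose a conformal map $\psi_n$ from the unit disk onto $W_n$ with $\psi_n(0)=z$. By (D),

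$$B=\frac{f_c^n\circ\psi_n-z_n}{r}$$

is a Blaschke product of degree one or two, and $B(0)=0$. We claim that

- (a) $|B'(0)|\ge\sqrt{\delta/r}$;
- (b) $|B|\ge1/64$ on at least one of the circles $|u|=1/4$ and $|u|=1/2$.

In degree one, $B$ is a rotation and both claims are clear. In degree two, after rotating the variable $u$,

$$B(u)=\omega\,u\,\frac{b-u}{1-bu},\qquad|\omega|=1,\quad0\le b<1.$$

By Rolle's theorem, $B$ has a critical point $u_0\in[0,b]$. Both $u$ and $(b-u)/(1-bu)$ lie in $[0,b]$ there, so

$$|B(u_0)|\le b^2=|B'(0)|^2.$$

The point $z_n+rB(u_0)$ is a critical value of $f_c^n$, so it lies in $P_c$. Thus $r|B(u_0)|\ge\delta$, which proves (a). One of the two circles is at distance at least $1/8$ from $b$. On it, $|B|\ge\frac14\cdot\frac18\cdot\frac12$, which proves (b).

The set $f_c^n(W_{n+N})$ is a pullback of order $N$ containing $z_n$, so it lies within $r/100$ of $z_n$. Hence $W_{n+N}\subset W_n$, and $\varphi=\psi_n^{-1}\circ\psi_{n+N}$ satisfies $\varphi(0)=0$ and $|B\circ\varphi|\le1/100$. The image of $\varphi$ is connected and misses the circle in (b), so $|\varphi|<1/2$. The Schwarz lemma gives

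$$|\psi_{n+N}'(0)|\le\tfrac12|\psi_n'(0)|.$$

It also gives $|\psi_n'(0)|\le\operatorname{diam}W_n<\rho$ for all $n$. Therefore $|\psi_n'(0)|\le\rho\,2^{-\lfloor n/N\rfloor}$. The lemma now follows from (a) and the identity $(f_c^n)'(z)=rB'(0)/\psi_n'(0)$. ∎

## 5. The distance from the critical orbit to the Julia set

By (D), there is a branch of $\hat f^{-N}$ on $D(\hat c_{k+N},r)$ that sends $\hat c_{k+N}$ to $\hat c_k$. Its image has diameter at most $r/100$. By the Schwarz lemma,

$$|2\hat c_k\cdot2\hat c_{k+1}\cdots2\hat c_{k+N-1}|\ge100\qquad(k\ge0).\tag{5}$$

So the nonzero numbers $\lambda_k=(\hat f^k)'(\hat c)$ grow exponentially, and the series

$$T=\sum_{k\ge0}\frac1{\lambda_k}$$

converges absolutely. The next lemma is the known transversality property [DH2, vS, RL]. We include Levin's proof [Le].

**Lemma 4.** $T\ne0$.

*Proof.* The function

$$q(z)=\sum_{k\ge0}\frac1{\lambda_k(z-\hat c_k)}$$

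is holomorphic on $\mathbb C\setminus\hat J$ and area-integrable on $V=X\setminus\hat J$. Since $|\hat c_{k+1}-\hat c|=|\hat c_k|^2\ge\rho^2$, we have $q(z)=1/(z-\hat c)+O(1)$ as $z\to\hat c$ outside $\hat J$. Thus $q\not\equiv0$.

For $p\ne0$,

$$\frac1{z-p}+\frac1{-z-p}=\frac{4z^2}{2p}\left(\frac1{\hat f(z)-\hat f(p)}-\frac1{\hat f(z)-\hat c}\right),$$

since both sides equal $2p/(z^2-p^2)$. Put $p=\hat c_k$, divide by $\lambda_k$, and sum, using $\lambda_{k+1}=2\hat c_k\lambda_k$. The result is

$$q(z)+q(-z)=\hat f'(z)^2\left(q(\hat f(z))-\frac{T}{\hat f(z)-\hat c}\right).$$

Suppose $T=0$. The set $V'=\hat f^{-1}(V)$ is symmetric about $0$ and covers $V$ twice, so

$$2\int_V|q|=\int_{V'}|q(z)+q(-z)|\le2\int_{V'}|q|.$$

But $V'\subset V\cap D(0,3)$. Hence $q$ vanishes on $3<|z|<5$, and so on the whole connected set $\mathbb C\setminus\hat J$. This is a contradiction. ∎

Below, $C$ denotes various positive constants depending only on $\hat c$.

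**Lemma 5.** *For $c\in\mathcal R$ near $\hat c$, we have $\operatorname{dist}(P_c,J_c)\ge|c-\hat c|/C$.*

*Proof.* Choose $\sigma\in(0,\rho]$ so small that every product in (5) still has modulus at least $2$ when each factor is changed by at most $\sigma$. Take $\eta$ and $m$ from Lemma 2. We may assume $\eta\le r$. For $k\ge m$ we already have $\operatorname{dist}(c_k,J_c)\ge\eta$, so it remains to treat $k<m$.

Put

$$\varepsilon=c-\hat c,\qquad e_k=c_k-\hat c_k,\qquad a_k=c_k+\hat c_k,\qquad A_k=a_0\cdots a_{k-1},\quad A_0=1.$$

For $k\le m$ we have $|a_k-2\hat c_k|\le\sigma$, and in particular $|a_k|\ge\rho$. By the choice of $\sigma$,

$$|A_j/A_k|\le C\,2^{-(k-j)/N}\qquad(0\le j\le k\le m).\tag{6}$$

The recursion $e_0=\varepsilon$, $e_{k+1}=a_ke_k+\varepsilon$ has the solution

$$e_k=\varepsilon A_kS_k,\qquad S_k=\sum_{j=0}^k\frac1{A_j}\qquad(k\le m).$$

By (6), $|1/A_j|\le C2^{-j/N}$ for $j\le m$, so $|S_k|\le C$. As $c\to\hat c$, we have $m\to\infty$ and $A_j\to\lambda_j$ for each $j$. Dominated convergence gives $S_m\to T\ne0$. Since $|e_m|\le\sigma$, it follows that for $c$ near $\hat c$,

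$$|\varepsilon A_m|\le C,\qquad\text{and hence}\qquad|e_k|\le C|A_k/A_m|\le C\,2^{-(m-k)/N}\quad(k\le m).$$

In particular $\sum_{j<m}|e_j|\le C$. Using $2c_j=a_j+e_j$, we obtain for $k<m$

$$|(f_c^{m-k})'(c_k)|=\prod_{j=k}^{m-1}|a_j+e_j|\le\left|\frac{A_m}{A_k}\right|\exp\Big(\frac1\rho\sum_{j<m}|e_j|\Big)\le C|A_m|\le\frac C{|\varepsilon|}.$$

The disk $D(c_m,\eta)$ misses $J_c$, and its centre lies in $X$. By (D), it carries a univalent branch of $f_c^{-(m-k)}$ sending $c_m$ to $c_k$. The image of this branch also misses $J_c$. Koebe's one-quarter theorem gives

$$\operatorname{dist}(c_k,J_c)\ge\frac{\eta}{4\,|(f_c^{m-k})'(c_k)|}\ge\frac{|\varepsilon|}C.\qquad∎$$

## 6. Proof of the Theorem

By Lemma 5, $\delta(c)\ge|c-\hat c|/C$ for $c\in\mathcal R$ near $\hat c$. Lemma 3 then gives (1) with $\mu=2^{1/N}$.

Fix such a parameter. On a small disk about it, the holomorphic functions $z_n(c)=f_c^n(z(c))$ take values in $J_c\subset X$. By Cauchy's estimate, their derivatives at the centre are bounded independently of $n$. Differentiating $z_{n+1}=z_n^2+c$ gives $z_{n+1}'=2z_nz_n'+1$, and so

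$$z'(c)=\frac{z_n'(c)}{(f_c^n)'(z)}-\sum_{k=1}^n\frac1{(f_c^k)'(z)}.\tag{7}$$

By (1), the first term tends to $0$ as $n\to\infty$, and

$$|z'(c)|\le\sum_{k\ge1}\frac1{|(f_c^k)'(z)|}\le\frac1{\kappa(\mu-1)\sqrt{|c-\hat c|}}.$$

This is (2). None of the constants or neighbourhoods depended on the choice of ray. ∎

**Remark (sharpness).** The exponent in (2) is optimal at every semi-hyperbolic $\hat c$. By (5), the closure of $P_{\hat c}$ is a compact, forward invariant, expanding set. Such a set continues holomorphically inside the Julia sets of nearby maps [Sh, §1]. So there is a holomorphic function $w(c)\in J_c$ near $\hat c$ with $w(\hat c)=\hat c$. Applying (7) to $w$ at $\hat c$ gives $w'(\hat c)=1-T$. The point $z(c)=\sqrt{w(c)-c}$ lies in $J_c$ and satisfies

$$|z'(c)|\sim\tfrac12|T|^{1/2}\,|c-\hat c|^{-1/2}\qquad(c\to\hat c).$$

For $\hat c=-2$ we have $T=2/3$, which recovers the example in [CK1].
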